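\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\bM}{\overrightarrow{\widetilde{\mathcal M}}}
\newcommand{\seqnorm}{\|\bM_W\|_{L^p(\ell_d^q)\to L^p(\ell^q)}}
\newcommand{\onenorm}{\|\tM_W\|_{L^p\to L^p}}
\newcommand{\dualchar}{[W^{-1/(p-1)}]_{A_{p',\infty}^{\mathrm{sc}}}}

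\title[A short proof for reducing maximal operators]{A short proof of the sharp Fefferman--Stein inequalities for matrix reducing maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cen and Lu~\cite[arXiv, 2026]{CL} proved that the matrix reducing maximal operator acts on $L^p(\ell^q)$, $1<p<\infty$, $1<q\le\infty$, with norm at most $C_{n,d,p}\,q'[W]_{A_p}^{1/(p-1)}$, and that the exponent is optimal. We give a short proof of this theorem, together with its sharp mixed $A_p$--$A_\infty$ form and its version on a single dyadic grid. The main step shows that, for each weight, the norm on sequences is at most $C_{n,d,p}\,q'$ times the norm on single functions. We discard at most half of every cube and observe that, at each point, the largest cube which retains the point controls all entries of the sequence at once. The argument needs no recursive selection of cubes, no sparse domination and no passage through shifted dyadic grids.
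\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and motivations}
By a theorem of Fefferman and Stein~\cite{FS}, the Hardy--Littlewood maximal operator, applied to each entry of a sequence, is bounded on $L^p(\ell^q)$ for $1<p,q<\infty$. Let $\Q$ be the set of bounded open cubes in $\R^n$ with sides parallel to the axes. Throughout, $\G$ is either $\Q$ or one fixed dyadic grid $\D$ of half-open cubes. We put
\[
 \av u_Q=\frac1{|Q|}\int_Qu,\qquad \av u_{s,Q}=\av{|u|^s}_Q^{1/s},\qquad
 M^\G u(x)=\sup_{x\in Q\in\G}\av{|u|}_Q,\qquad M=M^\Q .
\]

For a scalar weight $w$ in the class $A_p$ of Muckenhoupt~\cite{Muck}, Buckley~\cite{Buckley} found the sharp bound $[w]_{A_p}^{1/(p-1)}$ for $M$ on $L^p(w)$. Hyt\"onen and P\'erez~\cite{HP} refined it by means of the Fujii--Wilson characteristic
\[
 [\sigma]_{A_\infty}=\sup_{Q\in\G}\frac{\av{M^\G(\sigma\one_Q)}_Q}{\av\sigma_Q}.
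\]
For sequences, Cruz-Uribe, Martell and P\'erez~\cite{CMP} showed that the sharp exponent becomes $\max\{1/q,1/(p-1)\}$.

Maximal operators for matrix weights go back to Christ and Goldberg~\cite{CG} and Goldberg~\cite{Goldberg}. Fix $n,d\ge1$ and $1<p<\infty$. Let $W$ be a matrix weight, that is, a locally integrable function on $\R^n$ whose values are almost everywhere positive definite Hermitian $d\times d$ matrices. Its two characteristics relative to $\G$ are
\begin{align*}
 [W]_{A_p}&=\sup_{Q\in\G}\frac1{|Q|}\int_Q\Big(\frac1{|Q|}\int_Q\|W(x)^{1/p}W(y)^{-1/p}\|_\op^{p'}\,dy\Big)^{p/p'}dx,\\
 \dualchar&=\sup_{e\in\C^d,\ |e|=1}\big[|W^{-1/p}e|^{p'}\big]_{A_\infty},
\end{align*}
and $W\in A_p$ means that the first is finite. A \emph{reducing family} is any choice of positive definite Hermitian matrices $V_Q$, $Q\in\G$, such that
\begin{equation}\label{eq:red}
 \av{W^{1/p}v}_{p,Q}\le|V_Qv|\le c_d\av{W^{1/p}v}_{p,Q},\qquad v\in\C^d,
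\end{equation}
where $c_d=\sqrt{2d}$. Such families exist by \cite[Proposition~1.2]{Goldberg}. The reducing maximal operator and its extension to finite or countable sequences $\mathbf h=(h_j)_j$ are
\[
 \tM_Wh(x)=\sup_{x\in Q\in\G}\av{|V_QW^{-1/p}h|}_Q,\qquad \bM_W\mathbf h=(\tM_Wh_j)_j .
\]
They act on $L^p(\R^n,\C^d)$ and on $L^p(\ell^q_d)$, respectively, where $\ell_d^q=\ell^q(\C^d)$.

For a single function, the sharp bound $[W]_{A_p}^{1/(p-1)}$ is due to Isralowitz, Kwon and Pott~\cite{IKP}, and the mixed bound to Kakaroumpas and Nieraeth~\cite{KN}. For sequences, Domelevo, Kakaroumpas, Petermichl and Soler i Gibert~\cite[Proposition~7.1]{DKPS} treated $p\le q=2$ on a dyadic grid. Kakaroumpas and Soler i Gibert~\cite[Theorem~6]{KS} covered $1<p,q<\infty$ for all cubes, with the exponent $\frac1p+\max\{\frac1{q-1},\frac1{p-1}\}$.

\subsection{The original problems and the main results}
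These two papers left the following questions.

\begin{problem}[{\cite[before Theorem~6]{KS}}]
For $\G=\Q$, what is the smallest power of $[W]_{A_p}$ that bounds the norm of $\bM_W$ from $L^p(\ell_d^q)$ to $L^p(\ell^q)$?
\end{problem}

\begin{problem}[{\cite[Question~7.2]{DKPS}}]
For $\G=\D$ and $p>q=2$, does the $A_p$ condition on $\D$ alone make this norm finite?
\end{problem}

Cen and Lu~\cite{CL} solved both problems, and our aim is a simpler proof of their results. For $\G=\Q$ the next two statements are \cite[Theorems~1.1 and~1.2]{CL}, and for $\G=\D$ they are \cite[Corollary~1.5]{CL}. No constant depends on the grid, on the reducing family or on the length of the sequence.

\begin{theorem}[The sharp $A_p$ bound]\label{th:main}
Let $1<p<\infty$ and $1<q\le\infty$. Every $W\in A_p$ satisfies
\begin{equation}\label{eq:pure}
 \seqnorm\lesssim_{n,d,p}q'[W]_{A_p}^{1/(p-1)},
\end{equation}
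and for every $t\ge1$,
\begin{equation}\label{eq:extremal}
 \sup_{[W]_{A_p}\le t}\seqnorm\eqsim_{n,d,p,q}t^{1/(p-1)}.
\end{equation}
\end{theorem}

\begin{theorem}[The sharp mixed bounds]\label{th:mixed}
Let $1<p<\infty$ and $1<q\le\infty$. Every $W\in A_p$ satisfies
\begin{equation}\label{eq:mixed}
 \seqnorm\lesssim_{n,d,p}q'[W]_{A_p}^{1/p}\dualchar^{1/p}.
\end{equation}
Given $a,b\ge0$, the inequality
\begin{equation}\label{eq:ab}
 \seqnorm\lesssim_{n,d,p,q,a,b}[W]_{A_p}^a\dualchar^b
\end{equation}
is valid for all $W\in A_p$ exactly when $a\ge1/p$ and $(p-1)a+b\ge1$.
\end{theorem}

We derive the upper bounds from a comparison that holds weight by weight and involves no characteristic.

\begin{theorem}[Sequences versus single functions]\label{th:transfer}
Let $1<p<\infty$, $1<q\le\infty$ and $W\in A_p$. Then
\[
 \onenorm\le\seqnorm\lesssim_{n,d,p}q'\onenorm .
\]
\end{theorem}

The hard range is $q<p$, where one must handle the fact that different entries attain their suprema on different cubes. We keep, in each cube $Q$, a subset $E_Q$ of at least half its measure on which one average controls all smaller cubes. If the indicator of every $Q$ is replaced by that of $E_Q$, then at a point $x$ the largest cube with $x\in E_Q$ controls the whole sequence. The unweighted Fefferman--Stein inequality shows that this replacement changes the norm only by a constant factor.

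\begin{remark}[Relation to earlier work]
The closest work is \cite{CL}. There the range $q<p$ is reached by selecting cubes recursively in finite dyadic forests, proving a pointwise sparse bound, estimating the sparse operator by duality, and transferring the result to all cubes through $3^n$ shifted grids. The argument of Subsection~\ref{sub:upper} replaces these four steps. We also dispense with dual reducing matrices and with the duality of matrix $A_p$ classes.

Several ingredients are borrowed. The change of matrices \eqref{eq:change} and the two weak-type estimates in Lemma~\ref{lem:major} correspond to one step of the selection in \cite[Proposition~2.6]{CL}. That paper proves a dyadic form of the classical inequality \eqref{eq:weak}, which we quote. The case $q\ge p$ of Theorem~\ref{th:transfer}, by way of the majorant $H$ below, is in \cite[Subsection~2.6]{CL}. Lemma~\ref{lem:one} is known \cite{IKP,KN,CL}, and we include the usual reverse H\"older proof for completeness. The extremal weights are those of \cite{Buckley,CL}.

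The device of passing to large subsets of cubes and stopping at the largest good scale comes from the work of Frazier and Jawerth on Triebel--Lizorkin sequence spaces \cite[Proposition~2.7 and Section~5]{FJ}, and is related to the stopping height for tent spaces in \cite{CMS}. Large subsets of cubes also appear for matrix weights in Waters~\cite[Section~6]{Waters}, with constants that depend on the weight. Our contribution is to apply this device to the reducing operator in a way that costs no power of the characteristic.
\end{remark}

\subsection{Organization}
In Section~\ref{sec:main} we list the auxiliary lemmas and deduce the three theorems. The lemmas that are not classical are proved in Section~\ref{sec:aux}.

\subsection{Notation}
\begin{itemize}[label=\textbullet,leftmargin=*,itemsep=3pt]
\item \textbf{Constants and exponents.} The subscripts of $\lesssim$ and $\eqsim$ list the parameters on which the constants may depend. We write $s'=s/(s-1)$ and $\infty'=1$.
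\item \textbf{Cubes.} If $\G=\Q$, then $Q^*$ is the concentric triple of $Q$. If $\G=\D$, then $Q^*=Q$. In both cases $Q^*\in\G$, $|Q^*|\le3^n|Q|$, and
\begin{equation}\label{eq:engulf}
 Q,R\in\G,\quad R\cap Q\ne\varnothing,\quad|R|\le|Q|\quad\Longrightarrow\quad R\subseteq Q^*.
\end{equation}
Enlarging half-open cubes slightly shows that $M^\G u\le Mu$ everywhere.
\item \textbf{Matrices.} The inner product of $\C^d$ is $(\cdot,\cdot)$, and $e_1,\dots,e_d$ is the standard basis. Every $d\times d$ matrix $T$ satisfies
\begin{equation}\label{eq:col}
 \|T^*\|_\op=\|T\|_\op\le\sum_{k=1}^d|Te_k|.
\end{equation}
\item \textbf{Characteristics.} We abbreviate $A=[W]_{A_p}$ and $B=\dualchar$.
\end{itemize}

\section{Proofs of the main results}\label{sec:main}
\subsection{The auxiliary lemmas}
The first lemma collects all the estimates that we use without proof. They concern scalar functions only.

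\begin{lemma}[Classical scalar estimates]\label{lem:classical}
There is $C_n\ge1$ such that, for $1<s<\infty$, $1<q\le\infty$ and $\lambda>0$,
\begin{align}
 \|Mu\|_{L^s}&\le C_ns'\|u\|_{L^s},\label{eq:HL}\\
 \big|\{\|(Mu_j)_j\|_{\ell^q}>\lambda\}\big|&\le C_nq'\lambda^{-1}\|(u_j)_j\|_{L^1(\ell^q)},\label{eq:weak}\\
 \|(Mu_j)_j\|_{L^s(\ell^q)}&\lesssim_{n,s}q'\|(u_j)_j\|_{L^s(\ell^q)}.\label{eq:strong}
\end{align}
If $\sigma$ is a scalar weight and $0<\delta\le(2^{n+1}[\sigma]_{A_\infty})^{-1}$, then
\begin{equation}\label{eq:RH}
 \av{\sigma^{1+\delta}}_Q\le2\av\sigma_Q^{1+\delta},\qquad Q\in\G.
\end{equation}
\end{lemma}

Inequality \eqref{eq:HL} is the Hardy--Littlewood theorem, and \eqref{eq:weak}--\eqref{eq:strong} are the unweighted inequalities of \cite{FS}. For the constants see \cite[Theorems~2.1.6 and~5.6.6, Remark~5.6.7]{Grafakos}. With one entry and $q=\infty$, \eqref{eq:weak} is the usual weak type $(1,1)$ of $M$. Inequality \eqref{eq:RH} is \cite[Theorem~2.3]{HPR}. It is stated there for $\G=\Q$. Its proof involves only the dyadic subcubes of $Q$ and their maximal function, and so applies unchanged to $\G=\D$.

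\begin{lemma}[A large subset of each cube]\label{lem:major}
Let $W$ be a matrix weight and $1<q\le\infty$. Let $f_j\colon\R^n\to\C^d$ be measurable, with $\|(f_j)_j\|_{\ell_d^q}$ locally integrable. Every $Q\in\G$ contains a measurable set $E_Q$ with $|E_Q|\ge|Q|/2$ such that, for all $x\in E_Q$,
\[
 \Big\|\Big(\sup_{R\in\G,\ x\in R\subseteq Q^*}\av{|V_Rf_j|}_R\Big)_j\Big\|_{\ell^q}
 \lesssim_{n,d,p}q'\big\langle\|(V_{Q^*}f_j)_j\|_{\ell_d^q}\big\rangle_{Q^*}.
\]
\end{lemma}

\begin{lemma}[A single function]\label{lem:one}
If $W\in A_p$, then $\|W^{-1/p}\|_\op\in L^{p'}_{\rm loc}$, $A\ge1$, and
\[
 1\le B\lesssim_nA^{1/(p-1)},\qquad \onenorm\lesssim_{n,d,p}(AB)^{1/p}.
\]
\end{lemma}

\begin{lemma}[Power weights]\label{lem:power}
Let $0<\beta<p'$, $\gamma=p-(p-1)\beta$ and $W(x)=|x_1|^{\gamma-1}I_d$. If $\G=\D$, assume that $[0,1)^n\in\D$. Then, for every reducing family,
\[
 A\le4^p\gamma^{-1}\beta^{1-p},\qquad \onenorm\ge(2\gamma)^{-1/p}\beta^{-1}.
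\]
If $\beta\ge1$, then also $B\le2^{p'+1}$.
\end{lemma}

\subsection{The upper estimates}\label{sub:upper}
\begin{proof}[Proof of Theorem~\ref{th:transfer}]
The first inequality follows by taking one nonzero entry. For the second, let $\mathbf h\in L^p(\ell_d^q)$ and put
\[
 F=\|(h_j)_j\|_{\ell_d^q},\qquad f_j=W^{-1/p}h_j,\qquad H=\sum_{k=1}^d\tM_W(Fe_k).
\]
Then $\|H\|_{L^p}\le d\,\onenorm\|F\|_{L^p}$. By \eqref{eq:col},
\begin{equation}\label{eq:H}
 \big\langle\|(V_Pf_j)_j\|_{\ell^q_d}\big\rangle_P\le\big\langle\|V_PW^{-1/p}\|_\op F\big\rangle_P\le H(x),\qquad x\in P\in\G.
\end{equation}
These averages are finite because $\|W^{-1/p}\|_\op\in L^{p'}_{\rm loc}$, so Lemma~\ref{lem:major} provides sets $E_Q$ for the sequence $(f_j)_j$. Write $m_{Q,j}=\av{|V_Qf_j|}_Q$. For a finite family $\F\subset\G$, define
\[
 G_j=\max_{Q\in\F}m_{Q,j}\one_Q,\qquad g_j=\max_{Q\in\F}m_{Q,j}\one_{E_Q}.
\]

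\emph{The largest cube controls the sequence $(g_j)_j$.} Fix $x$. If $x$ lies in no $E_Q$ with $Q\in\F$, all $g_j(x)$ vanish. Otherwise let $Q\in\F$ have the largest measure among the cubes with $x\in E_Q$. This choice does not depend on $j$. By \eqref{eq:engulf}, every $R\in\F$ with $x\in E_R$ satisfies $x\in R\subseteq Q^*$. Lemma~\ref{lem:major} and \eqref{eq:H} with $P=Q^*$ therefore give
\begin{equation}\label{eq:pointwise}
 \|(g_j(x))_j\|_{\ell^q}\lesssim_{n,d,p}q'H(x).
\end{equation}

\emph{Restoring the full cubes.} For $Q\in\F$ we have $g_j\ge m_{Q,j}$ on at least half of $Q$, so $m_{Q,j}^{1/2}\le2\av{g_j^{1/2}}_Q$. Hence $G_j\le4\big(M(g_j^{1/2})\big)^2$. Apply \eqref{eq:strong} with the exponents $2p$ and $2q$. Since $(2q)'\le2$, we obtain
\[
 \|(G_j)_j\|_{L^p(\ell^q)}\le4\big\|\big(M(g_j^{1/2})\big)_j\big\|_{L^{2p}(\ell^{2q})}^2
 \lesssim_{n,p}\|(g_j)_j\|_{L^p(\ell^q)}\lesssim_{n,d,p}q'\|H\|_{L^p},
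\]
where the last step is \eqref{eq:pointwise}.

It remains to remove the restriction to $\F$. Some countable subfamily of $\G$ already produces all the functions $\tM_Wh_j$, which are in particular measurable. For a grid this is clear. For $\G=\Q$ and rational $\lambda$, the set $\{\tM_Wh_j>\lambda\}$ is the union of the open cubes with $m_{Q,j}>\lambda$, hence of countably many of them, and we collect these cubes over all $j$ and $\lambda$. Let $\F$ increase to this subfamily and use monotone convergence.
\end{proof}

\begin{proof}[Proof of \eqref{eq:pure} and \eqref{eq:mixed}]
Theorem~\ref{th:transfer} and Lemma~\ref{lem:one} give
\[
 \seqnorm\lesssim_{n,d,p}q'(AB)^{1/p}\lesssim_{n,p}q'A^{\frac1p+\frac1{p(p-1)}}=q'A^{1/(p-1)}.\qedhere
\]
\end{proof}

\subsection{Sharpness and the mixed characterization}
\begin{proof}[End of the proof of Theorems~\ref{th:main} and~\ref{th:mixed}]
If $\G=\D$, we translate so that $[0,1)^n\in\D$. The lower bounds of Lemma~\ref{lem:power} apply to $\bM_W$ by taking one nonzero entry.

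\emph{Proof of \eqref{eq:extremal}.} The upper bound is \eqref{eq:pure}. For the lower bound take $\beta=\min\{1,(4^p/t)^{1/(p-1)}\}$ in Lemma~\ref{lem:power}, so that $1\le\gamma<p$. If $\beta=1$, then $W=I_d$ and $A=1\le t$. If $\beta<1$, then $A\le4^p\beta^{1-p}=t$. In both cases the norm is at least $(2p)^{-1/p}\beta^{-1}\gtrsim_pt^{1/(p-1)}$.

\emph{Necessity.} Assume \eqref{eq:ab}. As $\beta\uparrow p'$ we have $\gamma\downarrow0$, $A\lesssim\gamma^{-1}$ and $B\lesssim1$. Thus $\gamma^{-1/p}\lesssim\gamma^{-a}$, which forces $a\ge1/p$. As $\beta\downarrow0$ we have $\gamma\to p$, $A\lesssim\beta^{1-p}$ and, by Lemma~\ref{lem:one}, $B\lesssim\beta^{-1}$. Thus $\beta^{-1}\lesssim\beta^{-(p-1)a-b}$, which forces $(p-1)a+b\ge1$.

\emph{Sufficiency.} Put $c=\min\{b,1/p\}$. The two conditions on $a$ and $b$ say that $a\ge(1-c)/(p-1)$. Since $A\ge1$ and $1\le B\lesssim_nA^{1/(p-1)}$,
\[
 (AB)^{1/p}=A^{1/p}B^{1/p-c}B^c\lesssim_{n,p}A^{(1-c)/(p-1)}B^c\le A^aB^b.
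\]
So \eqref{eq:ab} follows from \eqref{eq:mixed}.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:aux}
\subsection{The large subsets}
\begin{proof}[Proof of Lemma~\ref{lem:major}]
Let $P=Q^*$ and set
\[
 \Phi=\one_P\|W^{1/p}V_P^{-1}\|_\op^p,\qquad u_j=\one_P|V_Pf_j|,\qquad \mu=\big\langle\|(u_j)_j\|_{\ell^q}\big\rangle_P.
\]
By \eqref{eq:col} and the first inequality in \eqref{eq:red},
\[
 \av\Phi_P^{1/p}\le\sum_{k=1}^d\av{W^{1/p}V_P^{-1}e_k}_{p,P}\le d.
\]
If $R\in\G$ and $R\subseteq P$, the second inequality in \eqref{eq:red} gives
\begin{equation}\label{eq:change}
 |V_Rv|\le c_d\av{W^{1/p}V_P^{-1}V_Pv}_{p,R}\le c_d\av\Phi_R^{1/p}|V_Pv|,\qquad v\in\C^d.
\end{equation}
Take $v=f_j(y)$ and average over $y\in R$. For $x\in R$ this yields
\begin{equation}\label{eq:product}
 \av{|V_Rf_j|}_R\le c_d\,(M\Phi(x))^{1/p}\,Mu_j(x).
\end{equation}
With $\Lambda=4\cdot3^nC_n$, define
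\[
 E_Q=\big\{x\in Q:\ M\Phi(x)\le\Lambda d^p\ \text{ and }\ \|(Mu_j(x))_j\|_{\ell^q}\le\Lambda q'\mu\big\}.
\]
By \eqref{eq:weak}, each of the two conditions fails on a set of measure at most $C_n|P|/\Lambda\le|Q|/4$. (If $\mu=0$, the second never fails.) So $|E_Q|\ge|Q|/2$. On $E_Q$, \eqref{eq:product} gives the asserted bound with right side $c_dd\Lambda^{1+1/p}q'\mu$.
\end{proof}

\subsection{The single-function estimate}
\begin{proof}[Proof of Lemma~\ref{lem:one}]
For $Q\in\G$ let $\kappa_Q(x)=\big\langle\|W(x)^{1/p}W^{-1/p}\|_\op\big\rangle_{p',Q}$, so that $\av{\kappa_Q}_{p,Q}\le A^{1/p}$. Then $\kappa_Q(x)<\infty$ at some $x$ where $W(x)$ is invertible, and hence $\|W^{-1/p}\|_\op\in L^{p'}(Q)$.

\emph{The characteristics.} Let $e\ne0$ and $\sigma=|W^{-1/p}e|^{p'}$. Since
\[
 |W(y)^{-1/p}e|\le\|W(x)^{1/p}W(y)^{-1/p}\|_\op\,|W(x)^{-1/p}e|,
\]
we have $\av\sigma_Q^{p-1}\sigma(x)^{1-p}\le\kappa_Q(x)^p$. Averaging over $x\in Q$ and using Jensen's inequality,
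\[
 \av\sigma_Q\le A^{1/(p-1)}\av{\sigma^{1-p}}_Q^{1/(1-p)}\le A^{1/(p-1)}\av{\sigma^{1/2}}_Q^2,\qquad Q\in\G.
\]
In particular $A\ge1$. If $R\in\G$ meets $Q$, there is $R'\in\G$ with $R\cap Q\subseteq R'\subseteq Q$ and $|R'|\le|R|$: take $R'=Q$ if $|R|\ge|Q|$, and otherwise slide $R$ into $Q$ (on a grid it is already there). Applying the last display to $R'$, we find that on $Q$,
\[
 \av\sigma_Q\le M^\G(\sigma\one_Q)\le A^{1/(p-1)}\big(M(\sigma^{1/2}\one_Q)\big)^2.
\]
Integration and \eqref{eq:HL} with $s=2$ give $1\le B\lesssim_nA^{1/(p-1)}$.

\emph{The kernel.} Let $g\colon Q\to\C^d$ satisfy $\av g_{p,Q}\le1$, and put $v=\av{W^{-1/p}g}_Q$. H\"older's inequality gives $|W(x)^{1/p}v|\le\kappa_Q(x)$, so by \eqref{eq:red},
\[
 \big|\big\langle(g,W^{-1/p}V_Qe_k)\big\rangle_Q\big|=|(V_Qv,e_k)|\le|V_Qv|\le c_dA^{1/p}.
\]
Taking the supremum over $g$ shows that $\av{W^{-1/p}V_Qe_k}_{p',Q}\le c_dA^{1/p}$. Let $\delta=(2^{n+1}B)^{-1}$ and define $r\in(1,p)$ by $r'=p'(1+\delta)$. Each weight $|W^{-1/p}V_Qe_k|^{p'}$ has $A_\infty$ characteristic at most $B$. Hence \eqref{eq:col} and \eqref{eq:RH} give
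\[
 \big\langle\|V_QW^{-1/p}\|_\op\big\rangle_{r',Q}\le\sum_{k=1}^d\av{W^{-1/p}V_Qe_k}_{r',Q}\le2dc_dA^{1/p}.
\]

\emph{The norm.} By H\"older's inequality, $\tM_Wh\le2dc_dA^{1/p}\big(M(|h|^r)\big)^{1/r}$. The difference $\frac1r-\frac1p=\frac{\delta}{p'(1+\delta)}$ lies between $\delta/(2p')$ and $\delta$, so $(p/r)'\le2p'/\delta$. Now \eqref{eq:HL} with $s=p/r$ and the bound $\delta^{-\delta}\le2$ give
\[
 \onenorm\lesssim_dA^{1/p}\Big(\frac{2C_np'}{\delta}\Big)^{1/r}
 \lesssim_{n,p}A^{1/p}\delta^{-1/p-\delta}\lesssim_{n}(AB)^{1/p}.\qedhere
\]
\end{proof}

\subsection{The power weights}
\begin{proof}[Proof of Lemma~\ref{lem:power}]
Put $w=|x_1|^{\gamma-1}$ and $\sigma=w^{-1/(p-1)}=|x_1|^{\beta-1}$, and note that $0<\gamma<p$. Then $A=\sup_{Q\in\G}\av w_Q\av\sigma_Q^{p-1}$ and $B=[\sigma]_{A_\infty}$. An average of $w$ or $\sigma$ over a cube equals the average over its first side $I$. For $I=(0,L)$ or $I=(-L,L)$,
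\begin{equation}\label{eq:averages}
 \av w_I=\frac{L^{\gamma-1}}\gamma,\qquad \av\sigma_I=\frac{L^{\beta-1}}\beta,\qquad
 \av w_I\av\sigma_I^{p-1}=\gamma^{-1}\beta^{1-p},
\end{equation}
and the last number is at least $1$ by H\"older's inequality.

Let $I$ be any interval. If $\operatorname{dist}(0,I)\ge|I|$, then $\av w_I\av\sigma_I^{p-1}\le\sup_Iw/\inf_Iw\le2^p$. Otherwise $I\subseteq(-2|I|,2|I|)$, and this product is at most $4^p\gamma^{-1}\beta^{1-p}$ by \eqref{eq:averages}. This proves the bound for $A$.

On at least a quarter of $I$ we have $|x_1|\ge\frac12\sup_I|x_1|$. For $\beta\ge1$ it follows that $\sup_I\sigma\le2^{\beta+1}\av\sigma_I$, and therefore $B\le2^{p'+1}$.

Finally let $h=\sigma^{1/p}\one_{[0,1)^n}e_1\in L^p$, so that $W^{-1/p}h=\sigma\one_{[0,1)^n}e_1$. For almost every $x\in[0,1)^n$ there is a dyadic length $L\le1$ with $L/2\le x_1<L$. Let $R$ be the dyadic subcube of $[0,1)^n$ of side $L$ containing $x$, or its interior if $\G=\Q$. The first side of $R$ has endpoints $0$ and $L$. By \eqref{eq:red} and \eqref{eq:averages}, for almost every such $x$,
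\[
 \tM_Wh(x)^p\ge\av w_R\av\sigma_R^p=\frac{L^{\beta-1}}{\gamma\beta^p}\ge\frac{\sigma(x)}{2\gamma\beta^p}=\frac{|h(x)|^p}{2\gamma\beta^p}.
\]
Integrating in $x$ gives the lower bound for the norm.
\end{proof}

\end{document}
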